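\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cobto}{\leadsto}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\wm}{w\text{-}m}

\begin{document}

\title{Lagrangian cobordism metrics and displacement energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cornea and Shelukhin on the metrics
defined by shadows of Lagrangian cobordisms. To prove non-degeneracy we glue
copies of a cobordism into a closed Lagrangian in $T^*S^1\times M$, displace it
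by an explicit Hamiltonian, and apply Chekanov's lower bound for displacement
energy. The proof uses neither Floer complexes nor the h-principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^{2n},\omega)$ be a connected symplectic manifold, closed or tame at
infinity. Hofer's geometry assigns a distance to two Lagrangians of $M$ only when
they are Hamiltonian isotopic \cite{Ch00}. Cornea and Shelukhin \cite{CS}
extended this distance to Lagrangians that are merely cobordant. They showed that
the extension is non-degenerate under a weak monotonicity assumption and
collapses without it.

Their proof of non-degeneracy finds a holomorphic strip through a prescribed
point. It uses Floer complexes of cobordisms truncated below the bubbling
threshold, continuation maps, a module structure over Morse homology and PSS
maps. Later lower bounds for shadows rest on Lagrangian spectral invariants
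\cite{Bis1}, on weakly filtered Fukaya categories \cite{BCS} or, in cotangent
bundles, on microlocal sheaves \cite{AIL}.

We show here that no Floer theory for cobordisms is needed. Non-degeneracy
follows, by an elementary construction, from the classical fact that a closed
Lagrangian of small displacement energy gives rise to a small holomorphic disk or
sphere.

\subsection{Cobordisms and their shadows}
Lagrangians in $M$ are closed and, as in the proofs of \cite{CS}, connected. The
disconnected case is treated in \S\ref{subsec:disc}. Give $\C\times M$ the form
$\omega_0\oplus\omega$, where $\omega_0=dx\wedge dy$, and let $\pi$ be the
projection to $\C$. A (simple) {\em cobordism} $V:L\cobto L'$ is a properly
embedded Lagrangian in $\C\times M$ that coincides outside a compact set with
$(\R_-\times L)\cup(\R_+\times L')$; see \cite{Ar,BC}. We put the ends on the
real axis and read from left to right. Neither choice affects the distances
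below.

\begin{dfn}[\cite{CS}]
The {\em outline} $ou_V$ is the union of $\pi(V)$ and the bounded components of
$\C\setminus\pi(V)$. Its area $\Sh(V)$ is the {\em shadow} of $V$.
\end{dfn}

\subsection{Statement of the theorem}
We write $\Lag^*(M)$ and $\Lag^*_{cob}(\C\times M)$ for the Lagrangians and the
cobordisms subject to a constraint $*$. The constraints, recalled in
\S\ref{sec:back}, are $g$ (general), $\wm$ (weakly monotone), $m$ (monotone), $e$
(exact) and $L_0$ (the Hamiltonian orbit of $L_0$). The notation $*\geq\wm$ stands
for any of the last four. Put
$$d^*(L,L')=\inf\{\Sh(V)\mid V:L\cobto L',\ V\in\Lag^*_{cob}(\C\times M)\}.$$

\begin{thm}[Cornea--Shelukhin]\label{thm:main}\
\begin{itemize}
\item[i.] For $*\geq\wm$, the function $d^*$ is a metric on $\Lag^*(M)$ with
values in $[0,\infty]$.
\item[ii.] For every Lagrangian $L_0$, the metric $d^{L_0}$ is the Lagrangian
Hofer metric.
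\item[iii.] For a suitable $M$ there are $L,L'\in\Lag^{\wm}(M)$, not smoothly
isotopic, with $d^{\wm}(L,L')<\infty$ and $d^m(L,L')=\infty$.
\item[iv.] The pseudo-metric $d^g$ is degenerate: $d^g(L,L')=0$ if $L$ and $L'$
are cobordant, and $d^g(L,L')=\infty$ otherwise.
\end{itemize}
\end{thm}

The heart of the theorem is the first point. Given $V:L\cobto L'$ with $L\neq L'$,
we move $V$ by finitely many Hamiltonian diffeomorphisms preserving $L$, so that
the ends of all the copies have no point in common. We then string the copies and
their reverses around a cylinder. A partition of unity displaces the resulting
closed Lagrangian, with energy proportional to $\Sh(V)$ when $\Sh(V)$ is small.

Several ingredients are borrowed. Deducing the non-degeneracy of a metric from
Lagrangian displacement energy goes back to Polterovich \cite{Po93} and Chekanov
\cite{Ch00}, and closing up a suspension in $T^*S^1\times M$ is used in
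\cite{Po98}. The use of the stabilizer of $L$ comes from \cite{Ch00} and from
Usher's rigid locus \cite{Us}. The open mapping argument in \S\ref{subsec:i} is
that of Biran and Cornea \cite{BC}; for glued cobordisms see also \cite{BCS,RF}.
The new step is Proposition \ref{prop:main}.

The constraints are described in \S\ref{sec:back}. Proposition \ref{prop:main} is
proved in \S\ref{sec:tech} and the theorem in \S\ref{sec:proof}. Two comments are
collected in \S\ref{sec:comm}.

\section{Background: the classes of Lagrangians and cobordisms}\label{sec:back}

\subsection{$*=g,\ \wm,\ m,\ e$}
For $*=g$ there is no condition. For $*=\wm$ we fix $\rho\in\R$ and require of a
Lagrangian or cobordism $K$ that every disk with boundary on $K$ have area
$\rho\mu$, where $\mu$ is its Maslov index. For $*=m$ we require in addition that
$\rho\geq0$, that disks of positive area have $\mu\geq2$, and that the number
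$d_K\in\Z_2$ of holomorphic disks of Maslov index $2$ through a generic point take
a fixed value. For $*=e$ the manifold, the Lagrangians and the cobordisms are
exact, so they are weakly monotone with $\rho=0$.

\subsection{$*=L_0$}
We define Hamiltonian vector fields by $\omega(X^G,\cdot)=-dG$. Let
$G:\R\times M\to\R$ have compact support and let $\phi_x$ be its flow, with
$\phi_x=id$ for $x\ll0$ and $\phi_x=\phi$ for $x\gg0$. Then
\begin{equation}\label{eq:susp}
\Phi(x,y,p)=\bigl(x,\ y+G(x,\phi_x(p)),\ \phi_x(p)\bigr)
\end{equation}
is a symplectomorphism of $\C\times M$, and $L^G=\Phi(\R\times L):L\cobto\phi(L)$
is the {\em suspension} of $L$. The class $*=L_0$ consists of the Lagrangians
Hamiltonian isotopic to $L_0$ and of their suspensions. Here $L_0$ is arbitrary.

\subsection{Reversing and gluing}\label{subsec:glue}
The rotation $z\mapsto-z$ turns $V:L\cobto L'$ into its {\em reverse}
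$\bar V:L'\cobto L$, of the same class and shadow. Cobordisms $L\cobto L'$ and
$L'\cobto L''$ can be translated horizontally and glued along their common end,
and their shadows add. We call the vertical line along which they are joined a
{\em seam}. A seam meets the projection of the glued cobordism in one point.

The triangle inequality is obtained in \cite{CS} by gluing, so glued cobordisms
are counted there as members of the class. This is automatic for $*=g,e,L_0$. It
is not automatic for $*=\wm,m$, because gluing can create new classes of disks.
We therefore make the convention explicit: {\em $\Lag^*_{cob}(\C\times M)$
includes all cobordisms glued from finitely many of those described above.}
Enlarging the class only strengthens the assertion of non-degeneracy. Apart from
the triangle inequality, everything below also holds without the convention.

\section{The main technical result: displacing a necklace}\label{sec:tech}

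We need two invariants of a closed Lagrangian $N$ in a symplectic manifold $X$.
The Hofer norm $\|\phi\|$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over
the compactly supported Hamiltonians $H$ generating $\phi$. The
{\em displacement energy}
$$e(N)=\inf\{\|\phi\|\mid \phi(N)\cap N=\emptyset\}$$
is invariant under all symplectomorphisms of $X$. The {\em bubbling threshold}
$\delta(N,J)$ is the infimum of the areas of the non-constant $J$-holomorphic
spheres in $X$ and disks with boundary on $N$. In both cases
$\inf\emptyset=\infty$.

\begin{thm}[Chekanov \cite{Ch98}]\label{thm:chek}
If $X$ is tame (geometrically bounded) with respect to the almost complex
structure $J$, then $e(N)\geq\delta(N,J)>0$ for every closed Lagrangian
$N\subset X$.
\end{thm}

Oh \cite{Oh} gave a direct proof of this inequality that avoids Floer homology.
It is the only rigidity result used in \S\ref{sec:proof}.

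Consider now a cycle of cobordisms $V_j:L_j\cobto L_{j+1}$, $j\in\Z/k\Z$. The
maps $(x,y)\mapsto(ax+b,y/a)$, $a>0$, preserve classes and shadows. Use them to
make $V_j$ cylindrical outside a compact subset of the strip
$\{j+\frac14<x<j+\frac34\}$. The pieces $V_j\cap\{j\leq x\leq j+1\}$ then form a
closed embedded Lagrangian
$$N\subset X=(\C/k\Z)\times M,$$
which we call a {\em necklace} with {\em beads} $V_j$. Over the interval
$I_j=[j-\frac14,j+\frac14]$ of the $x$-axis it equals $I_j\times\{0\}\times L_j$.

\begin{prop}\label{prop:main}
Suppose that $L_1\cap\dots\cap L_k=\emptyset$. There is $\tau>0$, depending only
on $L_1,\dots,L_k$, such that every necklace $N$ with beads
$V_j:L_j\cobto L_{j+1}$ satisfies
$$\max_j\Sh(V_j)\ \geq\ \min\Bigl\{\tau,\ \frac{e(N)}{2k}\Bigr\}.$$
\end{prop}

\begin{rem}
The beads are unconstrained, and the $L_j$ may be disconnected or empty. The
hypothesis on the intersection cannot be dropped: the necklace
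$(\R/k\Z)\times L$ has beads of zero shadow and positive displacement energy.
\end{rem}

The proof has two steps. We first squeeze $N$ into a thin horizontal band, and
then lift it out of that band.

\subsection{Flattening a bead}
The following fact of plane topology is also used, in a slightly different form,
in \cite{CS}.

\begin{lem}\label{lem:flat}
Let $V$ be cylindrical outside a compact subset of $T=\{\frac14<x<\frac34\}$, and
let $s>\Sh(V)$. There is an area preserving diffeomorphism $\psi$ of $\C$, equal
to the identity outside $T$, such that $|y|<s$ on $\psi(\pi(V))$.
\end{lem}

\begin{proof}
For a smooth positive function $f$ on $[\frac14,\frac34]$, equal to $s/2$ near the
endpoints, put $Q_f=\{\frac14\leq x\leq\frac34,\ |y|\leq f(x)\}$. Take $f$ so
large that $|y|<f(x)$ on $ou_V\cap T$. Choose finitely many disjoint closed disks
in $\operatorname{int}(Q_f)\setminus ou_V$ whose complement in $Q_f$ has area less
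than $s$. Every component of $\C\setminus ou_V$ is unbounded, so the disks can be
joined to the top or bottom of $Q_f$ by disjoint arcs in $Q_f\setminus ou_V$.
Remove from $Q_f$ thin neighbourhoods of the disks and arcs. What remains is a
region $Q\supset ou_V\cap T$ of area less than $s$, lying between two disjoint
smooth arcs $\gamma_\pm$ that cross $T$. As $T$ has width $\frac12$, there is a
function $f_1<s$ such that $Q_{f_1}$ has the same area as $Q$. Let $\psi_0$ be a
diffeomorphism with compact support in $T$ that takes $Q$ to $Q_{f_1}$.

We correct $\psi_0$ by Moser's method. Write $\psi_0^*\omega_0=\omega_0+d\alpha$
with $\alpha$ compactly supported in $T$. The equality of areas gives
$\int_{\gamma_+}\alpha=\int_{\gamma_-}\alpha$. After subtracting a form $b(x)dx$
supported in $T$ and the differential of a function compactly supported in $T$,
we may assume that $\alpha$ pulls back to zero on $\gamma_\pm$. The Moser vector
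field of the path $\omega_0+t\,d\alpha$ is then bounded, supported in $T$ and
tangent to $\gamma_\pm$. Its time-one map $\psi_1$ preserves $Q$, and we take
$\psi=\psi_0\circ\psi_1$.
\end{proof}

\subsection{The displacing Hamiltonian}\label{subsec:disp}
We now prove Proposition \ref{prop:main}. The open sets $M\setminus L_j$ cover
$M$. Choose smooth functions $F_j\geq0$ with $\sum_jF_j=1$ such that $F_j$
vanishes on a neighbourhood $U_j$ of $L_j$. Since $L_1$ is compact we can arrange
that $F_1=1$ outside a compact set. The vector fields $\sum_ic_iX^{F_i}$ with
$c_i\in[0,k]$ are then compactly supported and uniformly bounded. Hence there is
$\tau>0$ such that each of their flows keeps every $L_j$ inside $U_j$ up to time
$2\tau$.

Let $N$ be a necklace and suppose that $\max_j\Sh(V_j)<s<\tau$. It is enough to
show that $e(N)\leq2ks$. Applying Lemma \ref{lem:flat} to each bead changes
neither $e(N)$ nor the part of $N$ over the intervals $I_j$, so we may assume that
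$|y|<s$ on $N$.

Choose smooth functions $\beta_j:\R/k\Z\to[0,k]$ with $\beta_j'=1$ outside $I_j$,
and put
$$H(x,y,p)=\sum_{j}\beta_j(x)F_j(p).$$
Then $0\leq H\leq k$, and Hamilton's equations read
$$\dot x=0,\qquad \dot y=\sum_j\beta_j'(x)F_j(p),\qquad
\dot p=\sum_j\beta_j(x)X^{F_j}(p).$$
Follow a point of $N$ for time $2s$, and fix $j$. If $x\notin I_j$, then
$\beta_j'(x)=1$. If $x\in I_j$, then $p$ starts on $L_j$ and stays in $U_j$, so
$F_j(p)=0$. In both cases $\beta_j'(x)F_j(p)=F_j(p)$. Therefore
$$\dot y=\sum_jF_j(p)=1.$$
The time-$2s$ map thus raises every point of $N$ by $2s$, and so displaces $N$.
Multiplying $H$ by a compactly supported cutoff, equal to $1$ near the compact set
swept out by $N$, we obtain $e(N)\leq2ks$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We treat the four points in order.

\subsection{Non-degeneracy for $*\geq\wm$}\label{subsec:i}
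The cobordism $\R\times L$ and the operations of \S\ref{subsec:glue} show that
$d^*$ is a pseudo-metric for every $*$. Let $*\geq\wm$ and $L\neq L'$. We must
bound $\Sh(V)$ from below, uniformly in the cobordism $V:L\cobto L'$ of class $*$.

By symmetry we may assume that there is a point $p\in L\setminus L'$. For each
$q\in L$ there is a Hamiltonian diffeomorphism $h$ with $h(L)=L$ and $h(p)=q$:
take an isotopy of $L$ moving $p$ to $q$, lift it to $T^*L$, and cut off its
Hamiltonian in a Weinstein neighbourhood. Then $q\notin h(L')$. By compactness of
$L$, finitely many of these diffeomorphisms satisfy
$$L\cap h_1(L')\cap\dots\cap h_r(L')=\emptyset.$$
Put $W_i=(id\times h_i)(V):L\cobto h_i(L')$, and let $N$ be a necklace with the
$k=2r$ beads $W_1,\bar W_1,\dots,W_r,\bar W_r$. Each has shadow $\Sh(V)$, so
Proposition \ref{prop:main} gives
\begin{equation}\label{eq:bound}
\Sh(V)\geq\min\Bigl\{\tau,\ \frac{e(N)}{4r}\Bigr\},
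\end{equation}
where $r$ and $\tau$ do not depend on $V$. It remains to bound $e(N)$ from below.
Fix an almost complex structure $J$ for which $M$ is tame. Then $X$ is tame for
$i\oplus J$.

\medskip
\noindent{\em The cases $*=\wm,m,e$.} Put $\delta_0=|\rho|$ if $\rho\neq0$ and
$\delta_0=\infty$ if $\rho=0$. By Theorem \ref{thm:chek} it suffices to show that
\begin{equation}\label{eq:delta}
\delta(N,i\oplus J)\geq\delta_0.
\end{equation}
Spheres have area in $\rho\Z$, because $L$ is weakly monotone. A holomorphic disk
with boundary on $N$ lifts to a disk $u$ in $\C\times M$. Its boundary lies on the
preimage $\tilde N$ of $N$, which is an infinite chain of weakly monotone
cobordisms joined along seams. (If $V$ is itself glued, we include the seams of
its copies.) If $v=\pi\circ u$ is not constant, it maps the open disk onto a
bounded connected open set whose frontier lies in $\pi(\tilde N)$. A line meeting
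this set contains at least two of its frontier points, so it is not a seam. Thus,
whether $v$ is constant or not, its image lies between two consecutive seams. The
boundary of $u$ therefore lies on a single weakly monotone cobordism, and the area
of $u$ is in $\rho\Z$. Non-constant holomorphic curves have positive area, so
\eqref{eq:delta} follows.

\medskip
\noindent{\em The case $*=L_0$.} Let $V$ be the suspension of $L$ along the path
$\phi_x$. Then $W_i$ is the suspension of $L$ along $h_i\phi_xh_i^{-1}$, and
$\bar W_i$ retraces this path back to the identity. So $N$ is the suspension of
$L$ along a loop of Hamiltonian diffeomorphisms. For a loop, formula
\eqref{eq:susp} defines a symplectomorphism of $X$, which takes
$N_0=(\R/k\Z)\times L$ to $N$. Holomorphic spheres in $\C/k\Z$, and disks with
boundary on $\R/k\Z$, are constant. Hence
$$e(N)=e(N_0)\geq\delta(N_0,i\oplus J)=\delta(L,J)>0.$$
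This proves the first point.

\subsection{Comparison with the Hofer metric}
The outline of a suspension $L^G$ is the region between the graphs of the minimum
and the maximum of $G_x=G(x,\cdot)$ on $\phi_x(L)$. Thus, as in \cite{CS},
$$\Sh(L^G)=\int\Bigl(\max_{\phi_x(L)}G_x-\min_{\phi_x(L)}G_x\Bigr)dx.$$
The infimum of this integral over all $G$ with $\phi(L)=L'$ is the Lagrangian
Hofer distance as defined in \cite{CS}. It also equals Chekanov's distance
$\inf\{\|\phi\|\mid\phi(L)=L'\}$. Indeed, it is clearly no larger. Conversely,
fix $p\in L$, subtract the constant $G_x(\phi_x(p))$ from $G_x$, and cut off in a
thin neighbourhood of $\phi_x(L)$. The motion of $L$ is unchanged, and the
oscillation over $M$ becomes as close as we wish to that over $\phi_x(L)$.

\subsection{Non-isotopic Lagrangians at finite distance}\label{subsec:iii}
Like the example of \cite{BC} used in \cite{CS}, ours compares the two surgeries
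of a pair of Lagrangians. We choose the setting so that orientability replaces
Floer homology as the obstruction.

We use two standard constructions. Near a transverse double point, two Lagrangian
sheets can be written as $\R^n,i\R^n\subset\C^n$. {\em Surgery} \cite{Po91}
replaces them, inside an arbitrarily small ball, by the embedded Lagrangian handle
$\chi\cdot S^{n-1}$, where the curve $\chi\subset\C$ rounds off the corner
$\R_-\cup i\R_+$. If $A$ and $B$ meet transversely at a single point, the result
$A\#B$ is the left end of an embedded Lagrangian {\em trace}, which has two right
ends $A$ and $B$ at different heights \cite[\S6.1]{BC}. Up to its cylindrical
ends, the trace is the boundary connected sum of $A\times[0,1]$ and
$B\times[0,1]$.

Let $M_0$ be the completed plumbing of two copies of $T^*S^3$, with zero sections
$A$ and $B$ meeting at one point, and let $M=M_0\times\C$. Then $M$ is tame and
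$2$-connected, and $H_3(M;\Z)$ has basis $[A],[B]$. The spheres $\Sigma_+=A\#B$
and $\Sigma_-=B\#A$ use the handles $\chi\cdot S^2$ and $i\chi\cdot S^2$. These
join the ray $\R_-\xi$, $\xi\in S^2$, to $i\R_+\xi$ and to $-i\R_+\xi$
respectively. The antipodal map of $S^2$ reverses orientation, so for suitable
orientations $[\Sigma_\pm]=[A]\pm[B]$.

Fix $\rho>0$ and a round circle $\sigma\subset\C$ enclosing area $2\rho$, and put
$$L_\pm=\Sigma_\pm\times\sigma.$$
Both are monotone with constant $\rho$. For a split almost complex structure their
holomorphic disks are constant in $M_0$, so $d_{L_\pm}=1$. They are not smoothly
isotopic, since the groups $H_3(L_\pm;\Z)$ have different images in $H_3(M;\Z)$.

\medskip
\noindent{\em Proof that $d^{\wm}(L_+,L_-)<\infty$.} Let $\sigma'$ be a translate
of $\sigma$ disjoint from it, and let $K=(A\times\sigma)\sqcup(B\times\sigma')$.
Multiply each of the two traces by $\sigma$. Continue the end $B\times\sigma$ by
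the suspension of a translation from $\sigma$ to $\sigma'$, so slow that it misses
the other end. The two ends now have disjoint fibres, so both can be bent onto the
real axis. This gives embedded cobordisms $Y_\pm:L_\pm\cobto K$. Form
$V:L_+\cobto L_-$ by gluing, in this order,
$$Y_+,\qquad
\bigl(\operatorname{graph}(f)\times A\times\sigma\bigr)\sqcup
\bigl(\R\times B\times\sigma'\bigr),\qquad \bar Y_-,$$
where $f:\R\to\R$ is any smooth function with compact support.

The traces are simply connected. Hence $\pi_2(\C\times M,V)\cong\pi_1(V)$ is
generated by $\sigma$ and by a loop $c$ that goes out along the $A$-strand and
returns along the $B$-strand. The class $\sigma$ has area $2\rho$ and Maslov index
$2$. As $f$ varies, $\mu(c)$ stays fixed, while the area of $c$ equals a constant
$\pm\int f$. Choose $f$ so that this area is $\rho\mu(c)$. Then $V$ is weakly
monotone.

\medskip
\noindent{\em Proof that $d^m(L_+,L_-)=\infty$.} Since $M$ is $2$-connected, each
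Lagrangian $P$ in $M$ or $\C\times M$ has a Maslov class $\mu\in H^1(P;\Z)$, which
reduces to $w_1(P)$ modulo $2$. For closed, connected, orientable $P\subset M$ let
$\theta(P)\in H_3(M;\Z)$ be the image of $\mu\cap[P]$, defined up to sign.

Let $Y:P\cobto P'$ be a monotone cobordism between connected Lagrangians in the
monotone class of $L_\pm$, and discard its closed components. As $d_P=d_{P'}=1$,
the class $\mu$ takes the value $2$ on each component of $Y$. By monotonicity it
does not take the value $1$. So $\mu$ is even and $Y$ is orientable. Its ends are
then orientable, and capping the fundamental class of $Y$ with $\mu$ gives
$\theta(P)=\pm\theta(P')$. This relation persists under gluing. It fails for
$\theta(L_+)=2([A]+[B])$ and $\theta(L_-)=2([A]-[B])$.

\subsection{Degeneracy of $d^g$}
The argument in \cite{CS}, suggested by Murphy, obtains an immersed cobordism of
small shadow from the h-principle and then surgers it. We keep the second step.
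For the first, we wind the cobordism many times around a small circle.

Let $V:L\cobto L'$ be a cobordism and $\epsilon>0$, and let $D_t\subset\C$ be the
closed disk of radius $t$ about $0$. Fix an immersed curve $\gamma:\R\to\C$ of
unit speed that arrives along $\R_-$, follows an arc of a circle contained in
$D_\epsilon$, and leaves along $\R_+$, departing from these half-axes only inside
$D_\epsilon$. Inserting extra turns around the circle does not change the bound
$\kappa_0$ on the absolute value of its curvature $\kappa$. Fix
$0<\eta<\min\{\epsilon/2,\ 1/(2\kappa_0)\}$, and for $|y|\leq\eta$ put
$$\iota(x+iy)=\gamma(x)+i\,t(x,y)\gamma'(x),\qquad
t(x,y)=\frac{2y}{1+\sqrt{1-2\kappa(x)y}}.$$
Then $|t|\leq\epsilon$ and $t-\kappa t^2/2=y$. The Jacobian of $\iota$ is
$(1-\kappa t)\,\partial_yt=1$, so $\iota$ is a symplectic immersion.

After a map $(x,y)\mapsto(ax+b,y/a)$, the cobordism $V$ lies in $\{|y|<\eta\}$ and
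is cylindrical outside $\{0\leq x\leq\ell\}$ for some $\ell$. Insert so many turns
that, after a shift of the parameter, $\gamma([0,\ell])\subset D_\epsilon$. Then
$\iota\times id$ restricts to a proper Lagrangian immersion of $V$. Over
$\C\setminus D_{2\epsilon}$ it is an embedding onto the cylindrical ends $L$ and
$L'$. A small generic exact perturbation over the interior of $D_{3\epsilon}$
leaves finitely many transverse double points, which we remove by small surgeries.
The result is an embedded cobordism $L\cobto L'$ with outline in
$D_{3\epsilon}\cup\R$, hence with shadow at most $9\pi\epsilon^2$.

So $d^g(L,L')=0$ whenever $L$ and $L'$ are cobordant, for instance when they are
Hamiltonian isotopic. Otherwise $d^g(L,L')=\infty$ by definition. The proof of
Theorem \ref{thm:main} is complete.\qed

\section{Further comments}\label{sec:comm}

\subsection{Disconnected Lagrangians}\label{subsec:disc}
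The proofs of points ii and iv do not use connectedness. Point i also holds
without it. To see this we use the full statement of Chekanov's theorem
\cite{Ch98}: in the setting of Theorem \ref{thm:chek}, if $\|\phi\|<\delta(N,J)$
and $\phi(N)$ is transverse to $N$, then $\#(N\cap\phi(N))\geq\dim H_*(N;\Z_2)$.
For finer results on the topology of cobordisms of small shadow see \cite{Bis2}.

Let $p\in L\setminus L'$, and replace $V$ by its component containing the end
through $p$. The shadow does not increase, and there are only finitely many
possibilities for the new ends, which we still call $L$ and $L'$. If $L$ is
connected, as is always the case for a suspension, \S\ref{subsec:i} applies
unchanged. If $L'$ is empty, it applies with $r=1$ and $h_1=id$.

Otherwise let $\nu$ be the number of critical points of a Morse function on $L$,
and put $r=2\nu$. Let $N$ be a necklace with the $2r$ beads
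$V,\bar V,\dots,V,\bar V$. It is connected, and is glued from $2r$ connected
pieces along at least $3r$ connected hypersurfaces. Hence
$\dim H_1(N;\Z_2)>r$. The estimate \eqref{eq:delta} holds as before.

Take $s>\Sh(V)$ and use coordinates on the cylinder in which $|y|<s$ on $N$, as
provided by Lemma \ref{lem:flat}. Choose $\beta_1$ as in \S\ref{subsec:disp}, with
exactly two critical points, both non-degenerate. The time-$2s$ map of the
Hamiltonian $\beta_1(x)$ moves $N$ to a Lagrangian that meets $N$ only in two
copies of $L$, one over each critical point. Compose it with a small Hamiltonian
diffeomorphism of $M$ induced by the Morse function. This leaves $2\nu=r$
transverse intersection points, and after a cutoff the norm exceeds $4rs$ by as
little as we wish. Therefore $4rs\geq\delta_0$, and so
$\Sh(V)\geq\delta_0/(4r)$.

For disconnected Lagrangians the convention of \S\ref{subsec:glue} cannot be
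avoided. In \S\ref{subsec:iii} the cobordisms $Y_\pm:L_\pm\cobto K$ are monotone,
but no single monotone cobordism joins $L_+$ to $L_-$. The triangle inequality for
$d^m$ would thus fail if $K$ were admitted and glued cobordisms were not.

\subsection{The size of the lower bound}
The constants $r$ and $\tau$ in \eqref{eq:bound} come from a covering of $L$ and a
partition of unity, and we do not expect them to be sharp. The Floer-theoretic
methods of \cite{CS,BCS} give more precise estimates, in terms of relative Gromov
width and for cobordisms with several ends. Those estimates are not part of
Theorem \ref{thm:main}, and we do not recover them.

\end{document}
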